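\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.5in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\ult}{Ult}
\DeclareMathOperator{\ran}{ran}
\newcommand{\zfc}{\mathsf{ZFC}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{Generic plays and strategic Ramsey cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\footnotesize
\textsc{Abstract.} Nielsen and Welch, in part with Schindler, determined the
consistency strength of a strategic $\alpha$-Ramsey cardinal: it is that of a
remarkable cardinal for $\alpha=\omega$, and that of a measurable cardinal for
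$\alpha>\omega$. We give a short self-contained proof. Both lower bounds come from
forcing with the finite plays of a winning strategy. For $\alpha>\omega$ the resulting
measure can be iterated over $V$, and an inner model with a measurable cardinal is then
the collapse of a single Skolem hull. Neither core models nor precipitous ideals are
needed.
\end{quote}

\section{Introduction}

A measurable cardinal $\kappa$ carries one ultrafilter which decides all subsets of
$\kappa$. Many smaller large cardinals can be described by asking only that $\kappa$
many subsets be decided at a time. Holy and Schlicht \cite{HS} turned this into a game,
in which one player presents larger and larger models of size $\kappa$ and the other
has to extend her measure to each of them. If she has a winning strategy in the game of
length $\alpha$ then $\kappa$ is called strategic $\alpha$-Ramsey.

Nielsen and Welch \cite[Section 4]{NW} found the exact strength of these cardinals for
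every infinite $\alpha$, the case $\alpha=\omega$ being due to Nielsen and Schindler.
This is the theorem that we reprove; it is stated in full as Theorem~\ref{main}. The
other results of \cite{NW}, among them the downwards absoluteness of non-strategic
$\alpha$-Ramseys to $K$, are not treated here.

The deep part of the theorem is the lower bound for $\alpha>\omega$. In \cite{NW} an
argument going back to Silver and Solovay \cite[p.~249]{KM} produces a generic embedding
of $V$, and the step from there to an inner model with a measurable cardinal is quoted.
We know of two ways to take that step. One, spelled out in \cite[Section 2]{HSTW}, uses
the existence and generic absoluteness of the core model, together with the theorem that
its embeddings are iteration maps. The other is the argument of Jech, Magidor, Mitchell
and Prikry \cite{JMMP} for precipitous ideals; see \cite[Theorem 22.33]{Jech}. It passes
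to an auxiliary model $L[A]$, and has to prove that the trace of the generic ultrafilter
on $L[A]$ is independent of the generic and is iterable. Foreman, Magidor and Zeman
\cite{FMZ} obtain a precipitous ideal from a winning strategy when $2^\kappa=\kappa^+$.

Our observation is that the strategy makes both detours unnecessary. It guarantees that
countably many measure one sets from a play have a large intersection. The
Silver--Solovay argument uses one point of this intersection to see that one ultrapower
is well-founded. Using countably many points instead shows, with no more work, that all
iterated ultrapowers of $V$ are well-founded. The inner model can be read off from
these.

Section 2 contains the definitions, the statement of the theorem and the forcing used
throughout. Section 3 covers $\alpha=\omega$. There the ideas are those of \cite{NW} and
of Dimopoulos, Gitman and Nielsen \cite[Proposition 3.8]{DGN}, and we only shorten the
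route. Section 4 covers $\alpha>\omega$ and contains the main simplification. Its tools
are classical. The description of iterated ultrapowers is that of Gaifman and Kunen, and
the use of a tail filter and of fixed points comes from Kunen \cite{Kunen} and from
\cite{JMMP}. Iterable generic ultrafilters are also considered, in connection with
two-cardinal filter games, by Benhamou and Gitman \cite{BG}.

\section{Setting the scene}

Throughout, $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$, and
$H_\theta$ is computed in $V$. We begin with the models and measures that appear in the
game.

\begin{definition}
A \textbf{weak $\kappa$-model} is a model $(M,\in)$ of $\zfc^-$ with $|M|=\kappa$ and
$\kappa+1\subseteq M$. An \textbf{$M$-measure} is a set
$\mu\subseteq\mathcal P(\kappa)\cap M$ which $(M,\in,\mu)$ believes to be a
$\kappa$-complete ultrafilter on $\kappa$. We call it
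\begin{itemize}
\item \textbf{$M$-normal} if $\triangle\vec X\in\mu$ for all
  $\vec X\in{}^\kappa\mu\cap M$;
\item \textbf{normal} if $\triangle\vec X$ is stationary for all
  $\vec X\in{}^\kappa\mu$;
\item \textbf{good} if $\ult(M,\mu)$ is well-founded.
\end{itemize}
\end{definition}

If $\mu$ is normal then any countably many of its members have stationary intersection.
It is also $M$-normal: if $Y=\kappa\setminus\triangle\vec X$ were in $\mu$, then the
sets $X_\xi\cap Y$ would have diagonal intersection contained in $\{0\}$.

\begin{definition}[Holy--Schlicht--Nielsen]
Let $\alpha\leq\kappa$ and let $\theta>\kappa$ be regular. In round $\xi\leq\alpha$ of
the game $\G^\theta_\alpha(\kappa)$, player I plays a weak $\kappa$-model
$M_\xi\prec H_\theta$ and player II answers with an $M_\xi$-measure $\mu_\xi$. Both
sequences must be $\subseteq$-increasing and continuous at limits. The measure $\mu_\xi$
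must be normal if $\xi<\alpha$, good if $\xi$ is a limit, and $M_\xi$-normal and good if
$\xi=\alpha$. Player II wins if she completes every round. We say that $\kappa$ is
\textbf{strategic $\alpha$-Ramsey} if she has a winning strategy for every regular
$\theta>\kappa$.
\end{definition}

Remarkable cardinals are due to Schindler. We use the formulation from \cite{GS} that is
adopted in \cite{NW}.

\begin{definition}
The cardinal $\kappa$ is \textbf{remarkable} if for every cardinal $\lambda>\kappa$
there are a cardinal $\nu>\lambda$ and a transitive set $N\supseteq H_\lambda$ such that
some forcing adds an elementary $\pi:H_\nu\to N$ with critical point $\kappa$ and
$\pi(\kappa)>\lambda$. It is \textbf{virtually measurable} if for every regular
$\theta>\kappa$ there is a transitive set $N$ such that some forcing adds an elementary
$\pi:H_\theta\to N$ with critical point $\kappa$.
\end{definition}

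In both cases $N$ belongs to $V$. Restricting embeddings shows that remarkable cardinals
are virtually measurable. We can now state the theorem.

\begin{theorem}[Nielsen--Schindler, Nielsen--Welch]\label{main}\leavevmode
\begin{enumerate}
\item[(i)] Every virtually measurable cardinal is strategic $\omega$-Ramsey. Conversely,
a strategic $\omega$-Ramsey $\kappa$ is virtually measurable in $L$, and either it is
remarkable in $L$ or $L_\kappa$ is a model of $\zfc$ with a proper class of remarkable
cardinals.
\item[(ii)] Let $\omega<\alpha\leq\kappa$. If $\kappa$ is measurable then it is
strategic $\alpha$-Ramsey. Conversely, a strategic $\alpha$-Ramsey $\kappa$ is
measurable in an inner model, and $\col(\omega,2^\kappa)$ adds an elementary embedding
of $V$ into a transitive class with critical point $\kappa$.
\end{enumerate}
Hence strategic $\omega$-Ramseys are equiconsistent with remarkables, and for
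$\alpha>\omega$ strategic $\alpha$-Ramseys are equiconsistent with measurables.
\end{theorem}

Apart from the basics of forcing and ultrapowers, we use two textbook facts about
constructibility. First, $L_\delta\prec_{\Sigma_1}L$ for every uncountable $L$-cardinal
$\delta$. Second, for any set $D$ the structure $(L[D],\in,D)$ has a parameter-free
$\Sigma_1$ Skolem function, and each of its proper class $\Sigma_1$-elementary
substructures collapses to a structure of the form $(L[U],\in,U)$.

\subsection*{Generic plays}

Let $\tau$ be a winning strategy for player II in $\G_\alpha^\theta(\kappa)$, where
$\alpha\geq\omega$. Let $\PP$ be the tree of finite plays that follow $\tau$, with longer
plays as stronger conditions. Write $M_p$ and $\mu_p$ for the last model and the last
measure of $p$. Since $\tau$ is winning, we have the following.
\begin{enumerate}
\item[(P1)] For each $x\in H_\theta$, the conditions $p$ with $x\in M_p$ are dense.
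\item[(P2)] If $p_0>p_1>\cdots$ is a sequence in $V$, then $\bigcup_n\mu_{p_n}$ is a good
$\bigcup_nM_{p_n}$-measure. If $\alpha>\omega$ then it is also normal.
\end{enumerate}
Let $G\subseteq\PP$ be generic and put $\mu:=\bigcup_{p\in G}\mu_p$, so that
$\mu\cap M_p=\mu_p$ for $p\in G$. By (P1), every $\kappa$-sequence in $V$ of subsets of
$\kappa$ lies in some such $M_p$, along with its entries. So $\mu$ is an ultrafilter on
$\mathcal P(\kappa)^V$ which contains the clubs of $V$, and which is $\kappa$-complete
and closed under diagonal intersections with respect to sequences from $V$. We call
$\mu$ the \textbf{generic measure} of $\tau$.

\section{The case $\alpha=\omega$}

We start with the upper bound.

\begin{proposition}[Nielsen--Schindler]\label{upper}
Every virtually measurable cardinal is strategic $\omega$-Ramsey.
\end{proposition}

\begin{proof}
Fix a regular $\theta>\kappa$, a transitive $N$, and a name $\dot\pi$ for an elementary
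embedding $H_\theta\to N$ with critical point $\kappa$. When player I plays $M_n$, player
II picks a surjection $e_n:\kappa\to M_n$ and a condition $q_n$, below her earlier ones,
which decides $\dot\pi(e_n)\in N$. Since $\dot\pi(e_n(\xi))=\dot\pi(e_n)(\xi)$ is forced,
$q_n$ decides $\dot\pi\restriction M_n$ to be some $\pi_n\in V$. She plays
\[
  \mu_n:=\{X\in\mathcal P(\kappa)\cap M_n\mid\kappa\in\pi_n(X)\}.
\]
This is an $M_n$-measure extending her earlier moves. If $\vec X\in{}^\kappa\mu_n$ and
$C\subseteq\kappa$ is club, then $q_n$ forces $\kappa\in\dot\pi(\triangle\vec X\cap C)$.
So $\triangle\vec X\cap C\neq\emptyset$, and $\mu_n$ is normal.

The union $\mu_\omega$ is an $M_\omega$-normal $M_\omega$-measure, since each sequence in
$M_\omega$ lies in some $M_n$. With $\pi_\omega:=\bigcup_n\pi_n$, the map
$[f]\mapsto\pi_\omega(f)(\kappa)$ sends the membership relation of
$\ult(M_\omega,\mu_\omega)$ into $\in$. Hence $\mu_\omega$ is good.
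\end{proof}

For the lower bound we need the usual absoluteness of embeddings, in the following form.

\begin{lemma}[Folklore]\label{abs}
Suppose that a generic extension of $V$ has an elementary $j:L_\nu\to L_\beta$ with
critical point $\kappa$. Then $\col(\omega,\nu)$ forces over $L$ that there is an
elementary $\pi:L_\nu\to L_\beta$ with critical point $\kappa$ and
$\pi(\kappa)=j(\kappa)$.
\end{lemma}

\begin{proof}
Let $h\subseteq\col(\omega,\nu)$ be generic over that extension, and enumerate $L_\nu$ in
type $\omega$ in $L[h]$. Consider the tree of partial elementary maps from $L_\nu$ to
$L_\beta$ which are defined on a finite initial segment of the enumeration and agree with
$j$ on the ordinals ${\leq}\kappa$ in their domain. This tree is in $L[h]$, and $j$ gives
a branch through it. So it has a branch in $L[h]$, whose union is the desired $\pi$.
Finally, $\col(\omega,\nu)$ is homogeneous.
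\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Proposition~\ref{upper} only the converse remains. Let $\kappa$ be strategic
$\omega$-Ramsey, let $\theta>\kappa$ be regular, and let $\mu$ be the generic measure of
a winning strategy in $\G_\omega^\theta(\kappa)$.

We claim that $\ult(H_\theta,\mu)$ is well-founded. Otherwise some condition forces that
$\langle\dot f_n\mid n<\omega\rangle$ represents a descending sequence. Below it, choose
$p_0>p_1>\cdots$ in $V$ such that $p_n$ decides $\dot f_n$ and $\dot f_{n+1}$ to be
functions $f_n,f_{n+1}\in M_{p_n}$. Then
$\{\xi<\kappa\mid f_{n+1}(\xi)\in f_n(\xi)\}\in\mu_{p_n}$ for all $n$, contradicting
(P2).

We thus get an elementary $j:H_\theta\to N$ in $V[G]$, with $N$ transitive and critical
point $\kappa$. For $\kappa<\nu<\theta$, Lemma~\ref{abs} applies to
$j\restriction L_\nu:L_\nu\to L_{j(\nu)}$. As $\theta$ is arbitrary, $\kappa$ is
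virtually measurable in $L$.

For the rest of the proof, $\lambda$ ranges over $L$-cardinals above $\kappa$, and
$\lambda^+$ is computed in $L$. Let $R(\lambda)$ be the following statement.
\begin{quote}
For some $\beta$ there is a $\col(\omega,\lambda^+)$-name for an elementary
$\pi:L_{\lambda^+}\to L_\beta$ with critical point $\kappa$ and $\pi(\kappa)>\lambda$.
\end{quote}
If $L$ satisfies $R(\lambda)$ for all $\lambda$ then $\kappa$ is remarkable in $L$. So
suppose that $R(\lambda_0)$ fails in $L$. Take $j$ as above with $\theta>\lambda_0^+$,
and put $\delta:=j(\kappa)$. By Lemma~\ref{abs}, $L$ satisfies $R(\lambda)$ whenever
$\lambda<\delta$ and $\lambda^+<\theta$. Hence $\delta\leq\lambda_0$.

The regular cardinal $\kappa$ is inaccessible in $L$. Indeed, if it were the successor of
$\eta$ in $L$ then $\delta$ would be the successor of $\eta$ in $L^N$, where $\kappa$ is
still a cardinal. So $\delta$ is inaccessible in $L^N\supseteq L_\theta$, and hence in
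$L$. For $\lambda<\delta$ the statement $R(\lambda)$ holds in $L$ and is $\Sigma_1$ in
$\kappa,\lambda,\lambda^+$, so it holds in $L_\delta$. Therefore $\kappa$ is remarkable
in the $\zfc$ model $L_\delta$. Since $j$ is the identity on $L_\kappa$ we have
$L_\kappa\prec L_\delta$, and so $L_\kappa$ has remarkable cardinals above every
$\xi<\kappa$.
\end{proof}

\section{The case $\alpha>\omega$}

If $U$ is a normal measure on $\kappa$ then player II wins every
$\G^\theta_\alpha(\kappa)$ by playing $U\cap M_\xi$ in round $\xi$. So we only have to
prove the converse in Theorem~\ref{main}(ii).

Fix $\alpha>\omega$ and a winning strategy for player II in
$\G_\alpha^{\kappa^+}(\kappa)$, and let $\PP$, $G$ and $\mu$ be as in Section 2. The legal
next moves of player I have size $\kappa$ and cover $H_{\kappa^+}$, so each node of $\PP$
has exactly $2^\kappa$ immediate successors. Thus $\PP$ has size $2^\kappa$ and is
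equivalent to $\col(\omega,2^\kappa)$.

\subsection*{Iterating the generic measure}

We construct the iterated ultrapowers of $V$ by $\mu$ directly. The construction rests on
the following version of Rowbottom's theorem.

\begin{lemma}\label{press}
Let $f:[\kappa]^{k+1}\to\kappa$ be in $V$, let $B\in\mu$, and suppose that
$f(u)<\max u$ for all $u\in[B]^{k+1}$. Then there are $f':[\kappa]^k\to\ran f$ in $V$ and
$A\in\mu$ such that $f(u)=f'(u\setminus\{\max u\})$ for all $u\in[A]^{k+1}$.
\end{lemma}

\begin{proof}
Take $p\in G$ with $f,B\in M_p$. For $v\in[B]^k$ the function
$\eta\mapsto f(v\cup\{\eta\})$ lies in $M_p$ and is regressive on a tail of $B$, so it has
a constant value $f'(v)$ on some $A_v\in\mu_p$. As $\mu_p\in V$, these choices can be made
in $V$. Define $f'$ arbitrarily elsewhere. By $\kappa$-completeness and closure under
diagonal intersections,
\[
  A:=\{\eta\in B\mid\eta\in A_v\text{ for all }v\in[B\cap\eta]^k\}
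\]
belongs to $\mu$, and it is as required.
\end{proof}

Applying the lemma $k$ times gives the following.
\begin{enumerate}
\item[$(*)$] If $\beta<\kappa$ then every $f:[\kappa]^k\to\beta$ in $V$ is constant on
$[A]^k$ for some $A\in\mu$.
\end{enumerate}

\begin{definition}
Let $\gamma$ be an ordinal. A \textbf{$\gamma$-term} is a pair $t=(s,f)\in V$, where the
\textbf{support} $s$ is a finite subset of $\gamma$ and $f$ is a function on
$[\kappa]^{|s|}$. If $e$ is a strictly increasing map into $\kappa$ whose domain contains
$s$, put $t(e):=f(e[s])$. We say that $\varphi(t_1,\dots,t_m)$ \textbf{holds on} $A$ if
$V\models\varphi[t_1(e),\dots,t_m(e)]$ for every strictly increasing map $e$ from the
union of the supports into $A$. It holds \textbf{almost everywhere} if it holds on some
$A\in\mu$.
\end{definition}

By $(*)$, exactly one of $\varphi(t_1,\dots,t_m)$ and its negation holds almost
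everywhere, and enlarging the supports by dummy coordinates does not change which one.
Let $N_\gamma$ consist of the $\gamma$-terms, with equality and membership interpreted
almost everywhere. The usual induction gives \L o\'s' theorem: a formula is true in
$N_\gamma$ iff it holds almost everywhere. Here $(*)$ handles negation, and choice in $V$
handles existential quantifiers. In particular the constant terms give an elementary
embedding $j_\gamma:V\to N_\gamma$. The structure $N_\gamma$ is set-like, because each
member of $(s,f)$ is represented by a term with values in
$\{\emptyset\}\cup\bigcup\ran f$.

The next lemma is the only place where we use that $\alpha>\omega$.

\begin{lemma}\label{wf}
Every $N_\gamma$ is well-founded.
\end{lemma}

\begin{proof}
Suppose that some condition forces $\langle\dot t_n\mid n<\omega\rangle$ to be a
descending sequence in $N_\gamma$. Below it, choose $p_0>p_1>\cdots$ in $V$ such that
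$p_n$ decides $\dot t_n$ and $\dot t_{n+1}$ to be terms $t_n$ and $t_{n+1}$, and such that
$t_{n+1}\in t_n$ holds on some $A_n\in\mu_{p_n}$. By (P2) the set $\bigcap_nA_n$ is
stationary, so it has order type $\kappa$. The union $S$ of the supports of the $t_n$ is
countable, so there is a strictly increasing $e:S\to\bigcap_nA_n$. But then
$t_{n+1}(e)\in t_n(e)$ for all $n$, which is impossible.
\end{proof}

We identify $N_\gamma$ with its transitive collapse. In $V$, let
\[
  \Gamma:=\{(\nu^\kappa)^+\mid\nu\geq2\text{ is a cardinal}\}.
\]
Each $\delta\in\Gamma$ is regular and satisfies $|\eta|^\kappa<\delta$ for all
$\eta<\delta$. As $\delta>2^\kappa=|\PP|$, it remains a cardinal in $V[G]$. We include the
standard computation of $j_\gamma$ at these points.

\begin{lemma}[Kunen]\label{fix}
Let $\gamma\in\Gamma$. Then $j_\gamma$ has critical point $\kappa$, sends $\kappa$ to
$\gamma$, and fixes every $\delta\in\Gamma$ above $\gamma$.
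\end{lemma}

\begin{proof}
By $(*)$, $j_\gamma$ fixes the ordinals below $\kappa$. For $\xi<\gamma$ let $\kappa_\xi$
be the ordinal represented by the term $e\mapsto e(\xi)$. The $\kappa_\xi$ are strictly
increasing and below $j_\gamma(\kappa)$. They are cofinal in $j_\gamma(\kappa)$, for if
$(s,f)$ has values in $\kappa$ and $s\subseteq\xi$, then $f(e[s])<e(\xi)$ holds on the
club of ordinals closed under $f$.

Now let $t$ be a term with values in $\kappa$ that represents an ordinal below
$\kappa_\xi$. We may assume that $\xi$ is in its support. Since $t(e)<e(\xi)$ almost
everywhere, Lemma~\ref{press} lets us remove the coordinates ${\geq}\xi$ from the support
one by one, starting at the top. There are fewer than $\gamma$ terms with values in
$\kappa$ and support contained in $\xi$, so $\kappa_\xi<\gamma$. Hence
$j_\gamma(\kappa)=\gamma$.

Finally let $\delta\in\Gamma$ be above $\gamma$. Every term with values in $\delta$ has
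values in some $\eta<\delta$, so $j_\gamma(\delta)=\sup_{\eta<\delta}j_\gamma(\eta)$.
There are at most $\gamma\cdot|\eta|^\kappa<\delta$ terms with values in $\eta$, so
$j_\gamma(\eta)<\delta$. Hence $j_\gamma(\delta)=\delta$.
\end{proof}

\subsection*{The inner model}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Any $j_\gamma$ with $\gamma\in\Gamma$ is a generic embedding of the required kind. It
remains to find the inner model. Let $\gamma_0<\gamma_1<\cdots$ be the first $\omega$
elements of $\Gamma$, let $\lambda$ be their supremum, and define in $V$
\[
  D:=\{X\subseteq\lambda\mid\gamma_m\in X\text{ for all but finitely many }m\}.
\]
Write $j_n$ for $j_{\gamma_n}$. It fixes $\gamma_m$ for all $m>n$. So it fixes $\lambda$,
and $j_n(D)$ is the set of those $X\subseteq\lambda$ in $N_{\gamma_n}$ that contain all
but finitely many $\gamma_m$. Constructing relative to $j_n(D)$ is therefore the same as
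constructing relative to $D$, and $j_n$ restricts to an elementary embedding of
$(L[D],\in,D)$ into itself.

In $V$, let $H$ be the $\Sigma_1$ Skolem hull of
$\kappa\cup\{\lambda\}\cup(\Gamma\setminus\lambda)$ in $(L[D],\in,D)$. Each $j_n$ fixes
these generators, and hence fixes every element of $H$. This has two consequences.
\begin{enumerate}
\item[(a)] $H\cap\lambda=\kappa$. Indeed, if $\kappa\leq\xi<\gamma_n$ then
$j_n(\xi)\geq\gamma_n>\xi$, so $\xi\notin H$.
\item[(b)] Every regressive $f:\lambda\to\lambda$ in $H$ is constant on a set in
$D\cap H$. Indeed, $f(\kappa)<\kappa$, so for all $n$
\[
  f(\gamma_n)=j_n(f)(j_n(\kappa))=j_n(f(\kappa))=f(\kappa).
\]
Thus $f^{-1}\{f(\kappa)\}$ is in $D$, and it is in $H$ because $f(\kappa)\in H$.
\end{enumerate}
As $H$ is a proper class of $V$, the structure $(H,\in,D\cap H)$ collapses to
$(L[U],\in,U)$ for some $U\in V$. By (a) the collapse sends $\lambda$ to $\kappa$. By
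$\Sigma_1$-elementarity, $L[U]$ satisfies that $U$ is a proper filter on $\kappa$
containing all final segments. By (b), every regressive function on $\kappa$ in $L[U]$ is
constant on a set in $U$. A filter with these properties is a normal $\kappa$-complete
ultrafilter, so $\kappa$ is measurable in $L[U]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} T.~Benhamou and V.~Gitman, \emph{Cardinals of the
$P_\kappa(\lambda)$-filter games}, arXiv:2504.00119.

\bibitem{DGN} S.~Dimopoulos, V.~Gitman and D.~S.~Nielsen, \emph{The virtual large
cardinal hierarchy}, arXiv:2109.06079.

\bibitem{FMZ} M.~Foreman, M.~Magidor and M.~Zeman, \emph{Games with filters I},
arXiv:2009.04074.

\bibitem{GS} V.~Gitman and R.~Schindler, \emph{Virtual large cardinals}, Ann. Pure Appl.
Logic 169 (2018), 1317--1334.

\bibitem{HS} P.~Holy and P.~Schlicht, \emph{A hierarchy of Ramsey-like cardinals}, Fund.
Math. 242 (2018), 49--74.

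\bibitem{HSTW} P.~Holy, P.~Schlicht, C.~Turner and P.~Welch, \emph{Asymmetric cut and
choose games}, arXiv:2207.09199.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{JMMP} T.~Jech, M.~Magidor, W.~Mitchell and K.~Prikry, \emph{Precipitous ideals},
J. Symbolic Logic 45 (1980), 1--8.

\bibitem{KM} A.~Kanamori and M.~Magidor, \emph{The evolution of large cardinal axioms in
set theory}, in Higher Set Theory, Lecture Notes in Math. 669, Springer, 1978, 99--275.

\bibitem{Kunen} K.~Kunen, \emph{Some applications of iterated ultrapowers in set theory},
Ann. Math. Logic 1 (1970), 179--227.

\bibitem{NW} D.~S.~Nielsen and P.~Welch, \emph{Games and Ramsey-like cardinals},
J. Symbolic Logic 84 (2019), 408--437; arXiv:1804.10383.

\end{thebibliography}

\end{document}
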